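\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\qed}{\hfill$\blacksquare$}
\newenvironment{proof}{\noindent{\sc Proof.}\hspace{3mm}}{\qed\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\chf}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title{On the compensator of a hidden first passage time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a default that occurs when a diffusion, observed only in
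independent Brownian noise, first reaches zero. \c{C}etin (2012) showed
that the Az\'ema supermartingale of the default time has an absolutely
continuous compensator, and gave formulas for its Doob-Meyer
decomposition. We give a short proof of this theorem under weaker
assumptions. The density of the compensator is obtained from the
Radon-Nikodym theorem, and all the formulas then follow from one
identity for the innovation process. No estimate on the first passage
density and no stochastic Fubini theorem is needed.\\
{\bf Key words:} Az\'ema supermartingale, absolutely continuous
compensator, default intensity, innovation process, nonlinear filtering.
\end{abstract}

\section{Introduction}

The question studied here arises in the valuation of corporate debt. A
bond that pays one unit at time $T$, provided its issuer is still
solvent, is worth
\[
\bbP[\tau>T\,|\,\cG_t]
\]
at time $t$. Here interest rates are zero, $\tau$ is the default time,
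$\bbP$ is the pricing measure and $\cG$ is the information held by
investors. Many methods for computing this price require an
{\em intensity}, that is, a process $\lambda$ for which
\begin{equation}\label{e:int}
\chf_{[\tau>t]}+\int_0^{t\wedge\tau}\lambda_s\,ds,\qquad t\geq0,
\end{equation}
is a $\cG$-martingale. If $\tau$ is the time at which a continuous firm
value $X$ reaches a barrier, then an investor who sees $X$ can
anticipate the default, and no intensity exists. Matters are different
for an investor who sees only the default itself and a noisy record
\[
Y_t=B_t+\int_0^tb(s,X_s)\,ds .
\]

That incomplete information can create an intensity goes back to Duffie
\& Lando \cite{dl}. Continuous observation was considered by Kusuoka
\cite{kus}, by Nakagawa \cite{nak}, who uses a reference measure and
pinned Brownian motion, and by Nakashima \cite{naks}, who dispenses with
the pinned measure. Krylov \& Wang \cite{kw} and Frey, R\"osler \& Lu
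\cite{frl} treat related models through a stochastic partial
differential equation for the conditional density of the signal. Janson,
M'Baye \& Protter \cite{jmp} give general criteria for a compensator to
be absolutely continuous.

The result that concerns us is Theorem 2.2 of \c{C}etin \cite{cet}. It
gives the Doob-Meyer decomposition of $Z_t=\bbP[\tau>t|\cF^Y_t]$
explicitly, for unbounded coefficients, and it yields (\ref{e:int}). The
proof there writes $Z_t$ as a stochastic integral whose integrand
depends on $t$, and then exchanges a stochastic and an ordinary
integral. The exchange is justified by bounds on the first passage
density, which are derived from Bessel bridges, a comparison theorem
and explicit Ornstein-Uhlenbeck laws.

Our objective is to prove the whole theorem without this exchange and
without these bounds. We first construct the density $c$ of the
compensator as a Radon-Nikodym derivative, and only afterwards look for
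a formula. For almost every $t$, the variable $c_t$ is integrable and
$\cF^Y_t$-measurable, so it is automatically a constant plus an integral
against the innovation process. It remains to identify the integrand,
and this takes only first moments. The same computation gives $Z_t$ and
the martingale part of $Z$.

The ingredients are classical. The equivalence of laws that we use
underlies the reference measure method of filtering. The construction of
$c$ is a direct form of the observation of El Karoui, Jeanblanc \& Jiao
\cite{ejj} that, under Jacod's density hypothesis \cite{jac}, the
compensator is the integral of the conditional density of $\tau$ along
the diagonal. Identifying an integrand from its covariation with the
innovation is the method of Fujisaki, Kallianpur \& Kunita \cite{fkk}.
What we add is the application of their method to $c_t$ itself, at a
fixed time $t$.

Section 2 contains the model and the statements. The proofs of the two
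theorems and of the one lemma they require are in the Appendix.

\section{Absolute continuity of the compensator}

Let $(\Omega,\cF,(\cH_t)_{t\geq0},\bbP)$ satisfy the usual conditions
and carry independent $\cH$-Brownian motions $B$ and $W$ starting at
$0$. Let $X_0>0$ be $\cH_0$-measurable with law $\mu$. The signal and
the observation are
\[
X_t=X_0+W_t+\int_0^ta(X_s)\,ds,\qquad Y_t=B_t+\int_0^tb(s,X_s)\,ds .
\]

\begin{assumption}\label{a:1}
The function $a$ is Lipschitz, $b$ is Borel, and
$\E\int_0^tb^2(s,X_s)\,ds<\infty$ for every $t\geq0$.
\end{assumption}

\begin{remark}
The hypotheses of \cite{cet} include that $a'$ is bounded, that
$\E X_0^2<\infty$, and that $|b(t,x)|\leq K_b(T)|x|$ for $t\leq T$. The
first two make $\E X_t^2$ locally bounded (Theorem 5.2.9 in \cite{ks}),
so Assumption \ref{a:1} follows. We do not need the conditions imposed
there on the behaviour of $a$ at infinity, nor that $b(t,0)=0$.
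\end{remark}

The process $X$ is a function of $(X_0,W)$. It is therefore independent
of $B$, and it is Markov with respect to $\cH$. Write $P_x$ and $E_x$
for its law and expectation when $X_0=x$, and put
\[
\tau:=\inf\{t>0:X_t=0\},\qquad D_t:=\chf_{[\tau>t]},\qquad
H^a(t,x):=P_x[\tau>t].
\]
The value $\tau=\infty$ is allowed, and a product containing the factor
$D_s$ is understood to be zero on $[\tau\leq s]$. We need only the
following qualitative fact about $\tau$.

\begin{theorem}\label{t:hit}
Under Assumption \ref{a:1} there is a Borel function $\ell^a\geq0$ such
that
\[
H^a(t,x)=1-\int_0^t\ell^a(u,x)\,du>0,\qquad t\geq0,\ x>0 .
\]
\end{theorem}
\begin{proof} See the Appendix. \end{proof}

Let $\cF^Y$ be the usual augmentation of the filtration of $Y$. The word
`predictable' will refer to $\cF^Y$. If $U$ is a measurable process with
$\E\int_0^t|U_s|\,ds<\infty$, we write $\widehat U_s$ or
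$\E[U_s|\cF^Y_s]$ for a predictable version of the conditional
expectation on $[0,t]$. It is unique up to $ds\otimes d\bbP$-null sets.
Set
\begin{equation}\label{e:innov}
g_s:=b(s,X_s)-\E[b(s,X_s)|\cF^Y_s],\qquad
B^Y_t:=B_t+\int_0^tg_s\,ds .
\end{equation}
Thus $B^Y=Y-\int_0^\cdot\E[b(s,X_s)|\cF^Y_s]\,ds$ is the innovation
process. The one result we take from filtering theory is the
representation theorem of \cite{fkk}. Under Assumption \ref{a:1} it
states:
\begin{itemize}
\item[(R)] $B^Y$ is an $\cF^Y$-Brownian motion. Every $\cF^Y$-martingale
$M$ has a continuous version, and $M_t=\E M_0+\int_0^t\phi_s\,dB^Y_s$
for a predictable $\phi$ with $\int_0^t\phi_s^2\,ds<\infty$ a.s.\ for
all $t$.
\end{itemize}
(In \cite{fkk} the martingale is square integrable. For a general $M$,
approximating $M_t$ in $L^1$ by bounded variables and using Doob's
inequality gives continuity, and stopping then gives the representation.)

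Let $Z$ be the c\`adl\`ag version of the Az\'ema supermartingale
$\bbP[\tau>t|\cF^Y_t]$. By the Doob-Meyer theorem there is a unique
predictable increasing process $C$ with $C_0=0$ such that $Z+C$ is a
uniformly integrable martingale. The main result, Theorem 2.2 of
\cite{cet}, is as follows.

\begin{theorem}\label{t:main}
Under Assumption \ref{a:1} the following statements hold.
\begin{enumerate}
\item Almost surely $Z_t>0$ for all $t$. For every $t\geq0$,
\begin{equation}\label{e:Z}
Z_t=\E[H^a(t,X_0)]
+\int_0^t\E\big[D_sH^a(t-s,X_s)\,g_s\,\big|\,\cF^Y_s\big]\,dB^Y_s .
\end{equation}
\item $C_t=\int_0^tc_u\,du$ for all $t$, where $c$ is nonnegative and
predictable. For almost every $t$ the stochastic integral below is well
defined and, a.s.,
\begin{equation}\label{e:c}
c_t=\int_0^\infty\ell^a(t,x)\,\mu(dx)
+\int_0^t\E\big[D_s\ell^a(t-s,X_s)\,g_s\,\big|\,\cF^Y_s\big]\,dB^Y_s .
\end{equation}
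\item The uniformly integrable martingale $Z+C$ is given by
\begin{equation}\label{e:M}
Z_t+C_t=1+\int_0^t\eta_s\,dB^Y_s ,
\end{equation}
where $\eta_s=\E[D_sb(s,X_s)|\cF^Y_s]-Z_s\E[b(s,X_s)|\cF^Y_s]$.
\end{enumerate}
\end{theorem}
\begin{proof} See the Appendix. \end{proof}

\begin{remark}
The densities $\ell^a(\cdot,x)$ and $c$ are determined only almost
everywhere, which is why (\ref{e:c}) is stated for almost every $t$. Any
Borel version of $\ell^a$ may be used. Any jointly measurable version of
the right side of (\ref{e:c}) equals $c$ outside a
$dt\otimes d\bbP$-null set, and hence integrates to $C$. The constant
$1=Z_0$ in (\ref{e:M}) is omitted in the statement in \cite{cet}.
\end{remark}

\begin{corollary}\label{c:int}
Let $\cG$ be the usual augmentation of the filtration generated by $Y$
and $D$. Under Assumption \ref{a:1}, the process (\ref{e:int}) is a
$\cG$-martingale with $\lambda=c/Z$, the ratio of (\ref{e:c}) to
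(\ref{e:Z}).
\end{corollary}
\begin{proof}
The argument is standard. For $s<t$ and $A\in\cF^Y_s$,
\[
\E[\chf_A(D_s-D_t)]=\E[\chf_A(C_t-C_s)]
=\E\Big[\chf_A\int_s^tZ_u\lambda_u\,du\Big]
=\E\Big[\chf_A\int_s^tD_u\lambda_u\,du\Big].
\]
Every event of $\cF^Y_s\vee\sigma(D_r;r\leq s)$ agrees with such an $A$
on $[\tau>s]$, and on $[\tau\leq s]$ the process (\ref{e:int}) is
constant after time $s$. So it is a martingale for this filtration and,
being right continuous, for $\cG$.
\end{proof}

Each of (\ref{e:Z}), (\ref{e:c}) and (\ref{e:M}) represents a random
variable as an integral against $B^Y$. We verify all three by the same
criterion. For each rational $r\geq0$ fix a countable algebra $\cA_r$
that generates $\sigma(Y_s;s\leq r)$. A {\em test process} is a process
$h_s=\chf_A\chf_{[s>r]}$ with $r\geq0$ rational and $A\in\cA_r$. There
are countably many of them. Put
\[
N^h_t:=\int_0^th_s\,dB^Y_s=\chf_A\,(B^Y_t-B^Y_{t\wedge r}).
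\]

\begin{lemma}\label{l:test}
Fix $t>0$. Let $F$ be integrable and $\cF^Y_t$-measurable, and let $U$
be a measurable process with $\E\int_0^t|U_s|\,ds<\infty$. Suppose that,
for every test process $h$, the variable $FN^h_t$ is integrable and
\[
\E[FN^h_t]=\E\int_0^th_sU_s\,ds .
\]
Then $\int_0^t\widehat U_s^2\,ds<\infty$ a.s.\ and
$F=\E F+\int_0^t\widehat U_s\,dB^Y_s$.
\end{lemma}
\begin{proof} See the Appendix. \end{proof}

\begin{remark}
Square integrability of the integrand is a conclusion of the lemma, and
this is why no bound on $\ell^a$ is needed. By contrast, the exchange of
integrals in \cite{cet} is based on the finiteness of
$\E\int_0^t\int_0^uD_s\,\ell^a(u-s,X_s)^2X_s^2\,ds\,du$. The factor
$X_s^2$ comes from the term $b(s,X_s)$ in $g_s$. The other term,
$\E[b(s,X_s)|\cF^Y_s]$, need not be small near the barrier and appears
to call for a further argument. The lemma handles both terms at once.
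\end{remark}

\subsection{Extensions}

The Markov property serves only to express the integrands through $H^a$
and $\ell^a$. Suppose that $\tau>0$ is any $\cH$-stopping time, and that
$Y=B+\int_0^\cdot b_s\,ds$ for an $\cH$-progressive process $b$ with
$\E\int_0^tb_s^2\,ds<\infty$ for all $t$. Assume that the pair
$(\tau,b)$ is independent of $B$. Then $C$ is absolutely continuous if
and only if the law of $\tau$ on $(0,\infty)$ is, and in that case
(\ref{e:M}) holds with $b_s$ in place of $b(s,X_s)$. Necessity follows
from $\E C_t=\bbP[\tau\leq t]$. For sufficiency, condition on $(\tau,b)$
instead of $X$ in the proof of Theorem \ref{t:main}, and use only
(\ref{e:RN}), the first equality of (\ref{e:key}) and case (iii) of
Step 3. A decomposition of this form is taken as a hypothesis in
Section 3.1 of \cite{cet}.

\appendix
\section{Appendix}
\subsection{Proofs of Theorems \ref{t:hit} and \ref{t:main}}

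{\sc Proof of Theorem \ref{t:hit}.}\hspace{3mm}Since $a$ is Lipschitz,
Girsanov's theorem shows that, on each $\sigma(X_s;s\leq t)$, the law
$P_x$ is equivalent to that of a Brownian motion started at $x$ (see
Corollary 3.5.16 in \cite{ks} for drifts of linear growth). For Brownian
motion the event $[\tau>t]$ has positive probability, and $[\tau\in I]$
has probability zero whenever $I\subset[0,t]$ is a Borel set of Lebesgue
measure zero. Both properties pass to $P_x$. A Borel density is given by
$\ell^a(u,x)=\liminf_nn\,\{H^a(u,x)-H^a(u+1/n,x)\}$, replaced by $0$
where it is infinite. \qed

\bigskip
\noindent{\sc Proof of Theorem \ref{t:main}.}\hspace{3mm}We construct
$c$, establish one identity, and apply Lemma \ref{l:test} three times.

\medskip
\noindent{\sl STEP 1. Construction of $c$ and positivity of $Z$.}
Write $Y^t$ for the path of $Y$ stopped at $t$. Given $X$, the process
$Y$ is a Brownian motion plus a deterministic function whose derivative
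is locally square integrable. By the Cameron-Martin theorem, for all
paths of $X$ outside a single null set and for all $t$, the conditional
law of $Y^t$ is equivalent to the law of Brownian motion stopped at $t$.
Averaging over $X$, the same is true of the unconditional law. Hence,
outside that null set,
\begin{equation}\label{e:CM}
\mbox{for every $t$, the law of $Y^t$ given $X$ is equivalent to the law
of $Y^t$.}
\end{equation}
Moreover, as for Brownian motion, $\cF^Y_t$ equals $\sigma(Y^t)$ up to
null sets. By a monotone class argument, every predictable process is
then indistinguishable from $(v(u,Y^u))_{u\geq0}$ for some Borel $v$.

Let $V_u=v(u,Y^u)\geq0$ be predictable with $\E\int_0^\infty V_u\,du=0$.
Then $I:=\{u:\E V_u>0\}$ is Lebesgue null. By (\ref{e:CM}), for every
$u\notin I$ the variable $v(u,Y^u)$ also vanishes a.s.\ under the
conditional law given $X$. Given $X$, the time $\tau$ is a constant, and
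$\bbP[\tau\in I]=0$ by Theorem \ref{t:hit}. Therefore
$\E[V_\tau\chf_{[\tau<\infty]}]=0$. The Radon-Nikodym theorem on the
predictable $\sigma$-field now gives a predictable $c\geq0$ such that
\begin{equation}\label{e:RN}
\E[V_\tau\chf_{[\tau<\infty]}]=\int_0^\infty\E[c_uV_u]\,du
\qquad\mbox{for every predictable }V\geq0 .
\end{equation}
This extends to signed $V$ when $V_\tau\chf_{[\tau<\infty]}$ is
integrable. Put $\bar C_t:=\int_0^tc_u\,du$. Deterministic choices of
$V$ give
\begin{equation}\label{e:mean}
\E\bar C_t=\bbP[\tau\leq t],\qquad
\E c_u=\int_0^\infty\ell^a(u,x)\,\mu(dx)<\infty\quad\mbox{for a.e.\ }u .
\end{equation}

Next suppose that $A=[Z_t=0]$ has positive probability. Then
$\bbP[A|X]>0$ a.s.\ by (\ref{e:CM}). Since $\bbP[\tau>t]>0$, we obtain
the contradiction
\[
0=\E[Z_t\chf_A]=\E\big[D_t\,\bbP[A|X]\big]>0 .
\]
So $Z_t>0$ a.s.\ for each $t$. A nonnegative c\`adl\`ag supermartingale
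stays at zero after reaching it, so a.s.\ $Z_t>0$ for all $t$.

\medskip
\noindent{\sl STEP 2. An identity.}
Fix $t>0$ and a test process $h_s=\chf_A\chf_{[s>r]}$, and write
$N=N^h$. By (\ref{e:innov}),
\[
N_{\tau\wedge t}=\chf_A\,(B_{\tau\wedge t}-B_{\tau\wedge t\wedge r})
+\int_0^th_sD_sg_s\,ds .
\]
Both $A$ and $\tau$ are determined by $X$ and $(B_s)_{s\leq r}$, and
$B_{r+\cdot}-B_r$ is a Brownian motion independent of these. The first
term on the right thus has conditional mean zero given $X$.
Consequently, for every bounded Borel function $f$ on $(0,\infty]$,
\begin{equation}\label{e:key}
\E[f(\tau)N_{\tau\wedge t}]
=\E\int_0^th_sD_sf(\tau)\,g_s\,ds
=\E\int_0^th_sD_sE_{X_s}[f(s+\tau)]\,g_s\,ds .
\end{equation}
The second equality is the Markov property at time $s$, as $h_sD_sg_s$
is $\cH_s$-measurable. We also record that $N$ is predictable and
$\sup_{s\leq t}|N_s|$ is integrable, so that (\ref{e:RN}) gives
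\begin{equation}\label{e:cN}
\int_0^t\E[c_u|N_u|]\,du<\infty,\qquad
\E[f(\tau)N_\tau\chf_{[\tau\leq t]}]=\int_0^tf(u)\,\E[c_uN_u]\,du .
\end{equation}

\medskip
\noindent{\sl STEP 3. Three choices of $f$.}

(i) Take $f=\chf_{(t,\infty]}$. The left side of (\ref{e:key}) is
$\E[D_tN_t]=\E[Z_tN_t]$, and $E_{X_s}[f(s+\tau)]=H^a(t-s,X_s)$. Since
$\E Z_t=\E[H^a(t,X_0)]$, Lemma \ref{l:test} with $F=Z_t$ and
$U_s=D_sH^a(t-s,X_s)g_s$ gives (\ref{e:Z}).

(ii) Take any $f$ that vanishes outside $(0,t]$. Then
$E_{X_s}[f(s+\tau)]=\int_s^tf(u)\ell^a(u-s,X_s)\,du$. For $s<u$ put
$U^u_s:=D_s\ell^a(u-s,X_s)g_s$. Because $\ell^a(\cdot,x)$ has integral
at most one,
\begin{equation}\label{e:L1}
\int_0^t\Big(\E\int_0^u|U^u_s|\,ds\Big)du\leq\E\int_0^t|g_s|\,ds<\infty .
\end{equation}
By (\ref{e:cN}) and the ordinary Fubini theorem, (\ref{e:key}) reads
\[
\int_0^tf(u)\,\E[c_uN^h_u]\,du
=\int_0^tf(u)\Big(\E\int_0^uh_sU^u_s\,ds\Big)du .
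\]
Here $f$ and $t$ are arbitrary, and there are only countably many $h$.
So for almost every $u$, simultaneously for all test processes, the
variable $c_uN^h_u$ is integrable and
\[
\E[c_uN^h_u]=\E\int_0^uh_sU^u_s\,ds .
\]
By (\ref{e:mean}) and (\ref{e:L1}), Lemma \ref{l:test} applies at almost
every time $u$, with $F=c_u$ and $U=U^u$. It gives (\ref{e:c}),
including the existence of the stochastic integral.

(iii) Take $f=1$. For $u\leq t$, the increment $N_t-N_u$ has conditional
mean zero given $\cF^Y_u$, and $\E[\,|N_t-N_u|\,|\,\cF^Y_u]\leq\sqrt t$.
Together with (\ref{e:mean}) and (\ref{e:cN}), this shows that
$\bar C_tN_t$ is integrable and that
\[
\E[\bar C_tN_t]=\int_0^t\E[c_uN_u]\,du=\E[N_\tau\chf_{[\tau\leq t]}] .
\]
Adding $\E[Z_tN_t]=\E[N_t\chf_{[\tau>t]}]$ and using (\ref{e:key}), we
get
\[
\E[(Z_t+\bar C_t)N_t]=\E[N_{\tau\wedge t}]=\E\int_0^th_sD_sg_s\,ds .
\]
Now $\E[Z_t+\bar C_t]=1$ and $\E[D_sg_s|\cF^Y_s]=\eta_s$. Lemma
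\ref{l:test} therefore gives $Z_t+\bar C_t=1+\int_0^t\eta_s\,dB^Y_s$
a.s.\ for each $t$, and by right continuity for all $t$ at once. This
local martingale lies between $0$ and the integrable variable
$1+\bar C_\infty$, so it is a uniformly integrable martingale. As
$\bar C$ is continuous, adapted and increasing, uniqueness of the
Doob-Meyer decomposition yields $C=\bar C$. All three parts are proved.
\qed

\subsection{Proof of Lemma \ref{l:test}}

By (R), $F_s:=\E[F|\cF^Y_s]=\E F+\int_0^s\phi_u\,dB^Y_u$ for some
predictable $\phi$ with $\int_0^t\phi_u^2\,du<\infty$ a.s. Consider the
continuous adapted process
\[
K_s:=F_sB^Y_s-\int_0^s\widehat U_u\,du,\qquad s\leq t .
\]
Let $r<t$ be rational. The test processes with $A=\Omega$ show that
$FB^Y_t$ and $FB^Y_r$ are integrable, and hence so are $K_t$ and $K_r$.
For $A\in\cA_r$ and $h_s=\chf_A\chf_{[s>r]}$, the hypothesis gives
\[
\E[\chf_A(K_t-K_r)]=\E[FN^h_t]-\E\int_0^th_sU_s\,ds=0 .
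\]
Since $\cA_r$ generates $\cF^Y_r$ up to null sets (by the first
paragraph of Step 1), $K_r=\E[K_t|\cF^Y_r]$. Both sides are continuous
in $r$, the right side by (R). So $K$ is a martingale on $[0,t]$.

On the other hand, $F_sB^Y_s-\int_0^s\phi_u\,du$ is a local martingale
by It\^o's formula. The difference $\int_0^s(\phi_u-\widehat U_u)\,du$
is thus a continuous local martingale of finite variation starting at
$0$, and it vanishes. Hence $\widehat U=\phi$ almost everywhere on
$[0,t]\times\Omega$, which proves both assertions. \qed

\end{document}
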